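\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\KG{\operatorname{KG}}
\def\alt{\operatorname{alt}}
\def\salt{\operatorname{salt}}
\def\coind{\operatorname{coind}}
\def\CN{\operatorname{CN}}

\title{The Generalized Gale Lemma by Taking Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi and Hajiabolhassan generalized Gale's lemma and deduced combinatorial lower bounds for the coindices of the box complexes $B_0(G)$ and $B(G)$ of a graph $G$. We derive both results, in full, from one observation: a sequence that starts and ends at zero and zigzags $k$ times must make $k+1$ alternating steps. The proof uses no moment curve, no counting of roots, and no perturbation.
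\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background and Motivation}
We write $[n]$ for $\{1,\ldots,n\}$ and $S^d$ for the unit sphere of $\R^{d+1}$. Each $x\in S^d$ is the center of an open hemisphere $H(x)=\{z\in S^d:\langle x,z\rangle>0\}$. A subset of $[n]$ is \emph{$2$-stable} if no two of its elements are cyclically consecutive. For $n\geq 2k$, joining disjoint $k$-subsets of $[n]$ by edges gives the Kneser graph $\KG(n,k)$. Lov\'asz~\cite{Lov} settled Kneser's conjecture by showing that its chromatic number is $n-2k+2$.

B\'ar\'any~\cite{Bar} shortened the proof with a lemma of Gale~\cite{Gale}, according to which $n$ points can be placed on $S^{n-2k}$ with at least $k$ of them in every open hemisphere. Schrijver~\cite{Sch} arranged for every open hemisphere to contain a $2$-stable $k$-set. Alishahi and Hajiabolhassan~\cite{AH} extended these statements to arbitrary signed-increasing properties and applied the extension to box complexes.

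The proof in~\cite{AH} follows Ziegler's proof of Gale's lemma~\cite[Section~3.5]{Mat}. It takes points on the moment curve and negates every second one. It then shows that a hyperplane through the origin meets the curve at most $d$ times, and crosses it at each meeting if there are exactly $d$. A given hyperplane is moved until it contains $d$ of the points, a parity argument determines the signs of the others, and monotonicity carries the conclusion back to the original hyperplane. Schultz~\cite[Section~3]{Schultz} expresses the same reduction through the cocircuits of the alternating oriented matroid, which also underlies Ziegler's combinatorial proof of Schrijver's theorem~\cite{Zie}. For later uses of the moment curve in this subject, see~\cite{Frick,KNW}.

In this note, all of these steps are replaced by Lemma~\ref{diff} below, on the signs of consecutive differences. That lemma is classical: it is a discrete Rolle theorem, and it is the step usually attributed to Segner in proofs of Descartes' rule of signs (see also~\cite{Art,Eberl}). Our contribution is to observe that iterating it both constructs the points and proves that they work. We have not found this route to Gale's lemma in the literature.

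\subsection{Main Results}
For $y\in\R^n$, put $y^+=\{i:y_i>0\}$ and $y^-=\{i:y_i<0\}$. A subsequence of $y$ is \emph{alternating} if its terms are nonzero and consecutive terms have opposite signs. Let $\alt(y)$ be the greatest length of such a subsequence, with $\alt(0)=0$. Only the signs of the entries matter here, so the definitions below agree with those of~\cite{AH}, which are phrased for $\{+,-,0\}^n$.

Let $V$ be an $n$-set, and let $P_s(V)$ consist of the ordered pairs of disjoint subsets of $V$. A family $\cP\subseteq P_s(V)$ is a \emph{signed-increasing property} if it is closed upward under componentwise inclusion. For a bijection $\sigma:[n]\to V$, put
$$\alt(\cP,\sigma)=\max\left\{\alt(y):\ y\in\R^n,\ (\sigma(y^+),\sigma(y^-))\notin\cP\right\}.$$
We leave out the trivial family $\cP=P_s(V)$, for which this maximum is undefined and every configuration has the property below. For a multiset $Z\subset S^d$ and $x\in S^d$, put $Z_x=(Z\cap H(x),Z\cap H(-x))$. The first result to be proved is the generalized Gale lemma.

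\begin{lemma}[\cite{AH}]\label{gale}
Let $V$ be an $n$-set, $\sigma:[n]\to V$ a bijection, and $\cP\subseteq P_s(V)$ a signed-increasing property. If $d=n-\alt(\cP,\sigma)-1\geq0$, then $V$ can be identified with a multiset $Z$ of $n$ points of $S^d$ so that $Z_x\in\cP$ for every $x\in S^d$. When $d\geq1$, the points can be taken distinct.
\end{lemma}

A hypergraph $\cH$ has a finite nonempty vertex set $V(\cH)$ and a family $E(\cH)$ of nonempty subsets of it, its edges. Its Kneser graph $\KG(\cH)$ has vertex set $E(\cH)$, with disjoint edges adjacent. Let $n=|V(\cH)|$, and let $\cP_1$ (resp.\ $\cP_2$) be the family of pairs in $P_s(V(\cH))$ of which at least one member (resp.\ each member) contains an edge. Put
$$\alt(\cH,\sigma)=\alt(\cP_1,\sigma)\qquad\text{and}\qquad\salt(\cH,\sigma)=\alt(\cP_2,\sigma),$$
and let $\alt(\cH)$ and $\salt(\cH)$ be the minima of these numbers over all bijections $\sigma:[n]\to V(\cH)$. For $\cP_1$ and $\cP_2$, Lemma~\ref{gale} reads as follows.

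\begin{corollary}[\cite{AH}]
Let $\cH$ be a hypergraph with $n$ vertices, and let $\sigma:[n]\to V(\cH)$ be a bijection.
\begin{itemize}
\item[{\rm a)}] If $d=n-\alt(\cH,\sigma)-1\geq0$, the vertices can be placed on $S^d$ so that, of any two opposite open hemispheres, at least one contains an edge.
\item[{\rm b)}] If $d=n-\salt(\cH,\sigma)-1\geq0$, the vertices can be placed on $S^d$ so that every open hemisphere contains an edge.
\end{itemize}
In both cases, the placement can be taken injective when $d\geq1$.
\end{corollary}

The second result is the main theorem of~\cite{AH}. It strengthens the bounds on the chromatic number $\chi(\KG(\cH))$ that were obtained in~\cite{AH15} from Tucker's lemma. As in~\cite{AH}, graphs have at least one vertex.

\begin{theorem}[\cite{AH}]\label{main}
If a graph $G$ is isomorphic to $\KG(\cH)$, then
\begin{itemize}
\item[{\rm a)}] $\chi(G)\geq\coind(B_0(G))+1\geq|V(\cH)|-\alt(\cH)$,
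\item[{\rm b)}] $\chi(G)\geq\coind(B(G))+2\geq|V(\cH)|-\salt(\cH)+1$.
\end{itemize}
\end{theorem}

Section~\ref{prelim} defines the box complexes and recalls why the two left-hand inequalities hold; this is the only place where an outside result, the Borsuk--Ulam theorem, is used. Section~\ref{proofs} proves Lemma~\ref{gale} and the two right-hand inequalities.

\section{Topological Preliminaries}\label{prelim}
A \emph{$\mathbb{Z}_2$-space} is a topological space with a continuous involution, and a \emph{$\mathbb{Z}_2$-map} is a continuous map commuting with the involutions. Spheres carry the involution $x\mapsto-x$. The \emph{coindex} of a $\mathbb{Z}_2$-space $T$ is the largest $d$ for which there is a $\mathbb{Z}_2$-map $S^d\to T$; the empty space has coindex $-1$. We use the Borsuk--Ulam theorem in this form~\cite{Mat}: \emph{if there is a continuous odd map $S^d\to\R^m\setminus\{0\}$, then $d\leq m-1$.}

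\medskip
\noindent{\bf Box Complexes.}
For $A,B\subseteq V(G)$, write $A\uplus B=(A\times\{1\})\cup(B\times\{2\})$, and let $\CN(A)$ be the set of vertices adjacent to every vertex of $A$. The simplices of $B_0(G)$ are the sets $A\uplus B$ such that $A\cap B=\varnothing$ and every vertex of $A$ is adjacent to every vertex of $B$. The subcomplex $B(G)$ consists of those simplices for which $\CN(A)$ and $\CN(B)$ are also nonempty. In particular, a simplex $A\uplus B$ of $B_0(G)$ with $A$ and $B$ both nonempty belongs to $B(G)$.

We identify each complex with its geometric realization. Thus a point is a nonnegative vector in $\R^{V(G)\times[2]}$ whose coordinates sum to $1$ and whose support is a simplex. The involution exchanges the coordinates $(v,1)$ and $(v,2)$.

The inequalities
\begin{equation}\label{known}
\chi(G)\geq\coind(B_0(G))+1\qquad\text{and}\qquad\chi(G)\geq\coind(B(G))+2
\end{equation}
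are standard~\cite{MZ,ST}, and we include the usual argument for completeness. Given a proper coloring $c:V(G)\to[t]$, let $g:\R^{V(G)\times[2]}\to\R^t$ be the linear map sending $(v,1)$ to the $c(v)$th unit vector and $(v,2)$ to its negative. The involution changes the sign of $g$. If a point of $B_0(G)$ has support $A\uplus B$, then $c(A)\cap c(B)=\varnothing$, so its image is positive on $c(A)$, negative on $c(B)$, and zero elsewhere. Hence $g$ has no zero on $B_0(G)$, and Borsuk--Ulam gives $\coind(B_0(G))\leq t-1$. For a point of $B(G)$, the common neighbors ensure that neither $c(A)$ nor $c(B)$ is all of $[t]$. So $g(B(G))$ misses the line spanned by $(1,\ldots,1)$, and projecting along this line gives $\coind(B(G))\leq t-2$.

\section{Proofs of the Main Results}\label{proofs}
For $x\in\R^m$, put $x_0=x_{m+1}=0$ and define
$$\Delta x=(x_1-x_0,\ x_2-x_1,\ \ldots,\ x_{m+1}-x_m)\in\R^{m+1}.$$

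\begin{lemma}\label{diff}
If $x\neq0$, then $\alt(\Delta x)\geq\alt(x)+1$.
\end{lemma}

\begin{proof}
Let $x_{i_1},\ldots,x_{i_k}$ be a longest alternating subsequence, and put $i_0=0$ and $i_{k+1}=m+1$. Replacing $x$ by $-x$ if necessary, we have the zigzag
$$x_{i_0}<x_{i_1}>x_{i_2}<\cdots\ x_{i_{k+1}},$$
which consists of $k+1$ rises and falls in alternation. A rise from $x_{i_{j-1}}$ to $x_{i_j}$ requires a positive step $x_l-x_{l-1}$ with $i_{j-1}<l\leq i_j$, and a fall requires a negative one. These $k+1$ steps form an alternating subsequence of $\Delta x$.
\end{proof}

Let $0\leq a<n$ and $d=n-a-1$. Applying $\Delta$ a total of $a$ times gives a linear map $\Delta^a:\R^{d+1}\to\R^n$. A nonzero vector has $\alt\geq1$, so Lemma~\ref{diff} yields
\begin{equation}\label{key}
\alt(\Delta^a x)>a\qquad\text{for every nonzero }x\in\R^{d+1}.
\end{equation}

\medskip
\noindent{\bf Proof of Lemma~\ref{gale}.}
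Take $a=\alt(\cP,\sigma)$, and let $w_1,\ldots,w_n$ be the rows of the matrix of $\Delta^a$. By~\eqref{key}, a nonzero $x$ is orthogonal to at most $n-a-1=d$ rows, so any $d+1$ rows are linearly independent. In particular, the points $z_i=w_i/\|w_i\|\in S^d$ are well defined, and they are distinct if $d\geq1$. Identify $z_i$ with $\sigma(i)$. For $x\in S^d$, the vector $y=\Delta^ax$ has entries $y_i=\langle w_i,x\rangle$, so $Z_x=(\sigma(y^+),\sigma(y^-))$. This pair lies in $\cP$ because $\alt(y)>\alt(\cP,\sigma)$.
\hfill$\square$

\medskip
\noindent{\bf The Lemmas of Gale and Schrijver.}
The rows above come from Pascal's triangle: the $j$th entry of $w_i$ is $(-1)^{i-j}\binom{a}{i-j}$, read as $0$ unless $0\leq i-j\leq a$. For $a=2k-1$, inequality~\eqref{key} provides an alternating subsequence of length $2k$, and the positions of its positive terms form a $2$-stable $k$-set. This is Schrijver's lemma, and hence Gale's. For instance, $n=5$ and $k=2$ give the directions
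$$(1,0),\quad(-3,1),\quad(3,-3),\quad(-1,3),\quad(0,-1).$$

\medskip
The map in the next proof is a variant of those in~\cite[Proposition~8]{ST} and~\cite{AH}. We use products in place of distances on the sphere, and one formula serves both complexes.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.}
By~\eqref{known}, only the right-hand inequalities remain. Let $G=\KG(\cH)$, and put $a=\alt(\cH)$ in part~a) and $a=\salt(\cH)$ in part~b). Number the vertices of $\cH$ as $1,\ldots,n$ according to a bijection attaining this minimum. In each part, we must show that the complex has coindex at least $d=n-a-1$. This is trivial if $d=-1$, so let $d\geq0$.

For $x\in S^d$, put $y=\Delta^ax$ and define $F(x)\in\R^{E(\cH)\times[2]}$ by
$$F(x)_{(e,1)}=\prod_{i\in e}\max(y_i,0),\qquad F(x)_{(e,2)}=\prod_{i\in e}\max(-y_i,0).$$
The map $F$ is continuous and nonnegative, and replacing $x$ by $-x$ exchanges the two kinds of coordinates. The support of $F(x)$ is $A\uplus B$, where $A$ and $B$ are the sets of edges contained in $y^+$ and in $y^-$, respectively. Since $y^+\cap y^-=\varnothing$, this is a simplex of $B_0(G)$.

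By~\eqref{key}, we have $\alt(y)>a$. In part~a), this means that at least one of $A$ and $B$ is nonempty. In part~b), it means that both are, so that $A\uplus B$ is a simplex of $B(G)$. Therefore $x\mapsto F(x)/\|F(x)\|_1$ is a $\mathbb{Z}_2$-map from $S^d$ to $B_0(G)$ in part~a), and to $B(G)$ in part~b).
\hfill$\square$

\medskip
\noindent{\bf Remark.}
The following comparison with earlier work is not needed for the proofs. Summation by parts and a dimension count show that the image of $\Delta^a$ is the orthogonal complement of the vectors $(q(1),\ldots,q(n))$, where $q$ is a polynomial of degree less than $a$. It is classical that the nonzero vectors of this complement change sign at least $a$ times; see~\cite[Section~9.4]{BLSWZ}, and~\cite{Karp} for the general theorem of Gantmacher and Krein. The same complement consists of the vectors $\big((-1)^i\binom{n-1}{i-1}p(i)\big)_{i\in[n]}$ with $\deg p\leq d$, because the $(n-1)$st difference of $pq$ vanishes. Thus, up to a linear change of coordinates and positive rescaling, our points are the signed moment curve points of~\cite{Sch,AH}. The simplification lies in the choice of coordinates, which allows their sign property to be checked one difference at a time.

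\begin{thebibliography}{99}

\bibitem{AH15}
M.~Alishahi and H.~Hajiabolhassan, On the chromatic number of general Kneser hypergraphs, \emph{J. Combin. Theory Ser. B} 115 (2015), 186--209.

\bibitem{AH}
M.~Alishahi and H.~Hajiabolhassan, A generalization of Gale's lemma, arXiv:1607.08780.

\bibitem{Art}
R.~D. Arthan, Descartes' rule of signs by an easy induction, preprint, 2007.

\bibitem{Bar}
I.~B\'ar\'any, A short proof of Kneser's conjecture, \emph{J. Combin. Theory Ser. A} 25 (1978), 325--326.

\bibitem{BLSWZ}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Eberl}
M.~Eberl, Descartes' rule of signs, \emph{Archive of Formal Proofs}.

\bibitem{Frick}
F.~Frick, Chromatic numbers of stable Kneser hypergraphs via topological Tverberg-type theorems, arXiv:1710.09434.

\bibitem{Gale}
D.~Gale, Neighboring vertices on a convex polyhedron, in \emph{Linear Inequalities and Related Systems}, Ann. of Math. Stud. 38, Princeton University Press, 1956, 255--263.

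\bibitem{Karp}
S.~N. Karp, Sign variation, the Grassmannian, and total positivity, arXiv:1503.05622.

\bibitem{KNW}
L.~Kuffner, R.~Naserasr, L.~Wang, X.~Yu, H.~Zhou, and X.~Zhu, Colouring signed analogues of Kneser, Schrijver, and Borsuk graphs, arXiv:2412.20001.

\bibitem{Lov}
L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Mat}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{MZ}
J.~Matou\v{s}ek and G.~M. Ziegler, Topological lower bounds for the chromatic number: a hierarchy, arXiv:math/0208072.

\bibitem{Sch}
A.~Schrijver, Vertex-critical subgraphs of Kneser graphs, \emph{Nieuw Arch. Wisk. (3)} 26 (1978), 454--461.

\bibitem{Schultz}
C.~Schultz, The equivariant topology of stable Kneser graphs, arXiv:1003.5688.

\bibitem{ST}
G.~Simonyi and G.~Tardos, Local chromatic number, Ky Fan's theorem, and circular colorings, \emph{Combinatorica} 26 (2006), 587--626.

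\bibitem{Zie}
G.~M. Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, \emph{Invent. Math.} 147 (2002), 671--691.

\end{thebibliography}

\end{document}
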